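\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notate}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Gal}{\mathrm{Gal}}
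\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sS}{\mathscr{S}}

\title{Massey vanishing for Chevalley groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Massey vanishing property of a field is a statement about homomorphisms from its absolute Galois group to the maximal unipotent subgroup of a Chevalley group of type $A_n$, $n\geq 3$. We prove that number fields have the corresponding property in types $B$, $C$, $D$, $E$, $F$ and~$G$, at every prime that does not divide a structure constant. When the Coxeter number is at least~$8$, the coefficients may lie in any finite field of such a characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field with absolute Galois group $\Gamma_k$ and let $p$ be a prime. Two characters $\Gamma_k\to\FF_p$ are the superdiagonal entries of a unitriangular representation of dimension~$3$ exactly when their cup product is zero. Given $n$ characters, one may try to fill in a unitriangular matrix of size $n+1$ one diagonal at a time. The obstruction met at each step now depends on the choices made before. By a theorem of Dwyer~\cite{Dwy75}, the Massey product of the $n$ characters is \emph{defined} when all entries but the upper right corner can be filled in, and it \emph{vanishes} when all of them can. Following work of Hopkins and Wickelgren~\cite{HoW15}, Min\'a\v{c} and T\^an~\cite{MT17,MT16} conjectured that for $n\geq 3$, a Massey product that is defined always vanishes. In other words, the last step should never fail if one is allowed to revise the earlier ones.

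Unitriangular matrices form a maximal unipotent subgroup of a group of type $A_n$. The superdiagonal corresponds to the simple roots and the corner to the highest root, so the problem makes sense for every root system. Let $\Phi$ be a reduced irreducible root system of rank $n\geq 2$, let $F$ be a finite field of characteristic~$p$, and let $U$ be the group of $F$-points of the unipotent radical of a Borel subgroup in the split group of type~$\Phi$. The coordinates at the simple roots define a homomorphism from $U$ onto $A=F^n$. The root subgroup $Z$ of the highest root is central in~$U$.

\begin{question}\label{q:main}
Does every continuous homomorphism $\chi\colon\Gamma_k\to A$ that lifts to $U/Z$ also lift to~$U$?
\end{question}

When the answer is positive, we say that \emph{Massey vanishing holds for $(\Phi,F)$ over~$k$}. In type $C_n$, for example, the question is whether a Massey product $\langle\chi_1,\dots,\chi_n,-\chi_{n-1},\dots,-\chi_1\rangle$ that admits a symplectic defining system admits a symplectic one with value zero. Type $A_2$ has to be excluded, since cup products need not vanish. In type $A_n$ with $n\geq 3$ and $F=\FF_p$, positive answers have been obtained in the following situations, among others:
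\begin{enumerate}
\item for all fields if $n=3$ \cite{Mat14,EM17,MT16}, or if $n=4$ and $p=2$ \cite{MS23};
\item for local fields \cite{MT17};
\item for number fields, by Harpaz and Wittenberg \cite{HW23}, after the case $n=4$, $p=2$ had been treated in~\cite{GMT18}.
\end{enumerate}
For number fields without a primitive $p$-th root of unity, a stronger form of~(3) is proved in~\cite{MMRT}, and related formality properties are studied in~\cite{PQ26}. We do not know of earlier work that states or addresses Question~\ref{q:main} for the other root systems.

We impose the usual condition which ensures that the structure constants of $\Phi$ are non-zero in~$F$:
\begin{equation}\label{e:p}
\text{$p\neq 2$ in types $B_n$, $C_n$ and $F_4$,}\qquad\text{$p\neq 2,3$ in type $G_2$.}
\end{equation}
There is no condition in types $A$, $D$ and~$E$. Our main result is as follows (see Theorem~\ref{t:main}).

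\begin{thm}\label{t:intro}
Assume that $\Phi\neq A_2$ and that \eqref{e:p} holds. Then Massey vanishing holds for $(\Phi,\FF_p)$ over every number field. If the Coxeter number of $\Phi$ is at least~$8$, the same is true for $(\Phi,F)$, for every finite field $F$ of characteristic~$p$.
\end{thm}

In type $A_n$, the first assertion is the theorem of~\cite{HW23}, and the second extends it to coefficients in any finite field when $n\geq 7$.

\begin{rem}
The bound on the Coxeter number cannot simply be dropped: Massey vanishing fails for $(B_2,F)$ as soon as $p$ is odd and $F\neq\FF_p$ (Theorem~\ref{t:counter}). We leave open the primes excluded by~\eqref{e:p}, and the case $F\neq\FF_p$ for the root systems $A_3,\dots,A_6$, $B_3$, $C_3$, $D_4$ and~$G_2$.
\end{rem}

The proof is organized as follows. In \S\ref{s:splitting}, we attach to $\chi$ the homogeneous space $V$ of P\'al and Schlank~\cite{PS22}, which has a rational point if and only if $\chi$ lifts to~$U$. By a theorem of~\cite{HW20}, it is enough to find local points of $V$ that are orthogonal to its unramified Brauer group. This reduction is the one used in~\cite{HW23}. In~\S\ref{s:transcendental}, we show that the unramified Brauer group has no transcendental part, by proving that the Bogomolov multiplier of $\mathrm{Ker}(U\to A)$ is trivial; in type~$A$ with $F=\FF_p$, this is due to Michailov~\cite{Mic15}. The local points are obtained by altering a given lift to $U/Z$ inside a maximal abelian subgroup $P$ of the Heisenberg group attached to the highest root. When the Coxeter number is at least~$10$, the subgroup $P$ lies so deep in $U$ that algebraic Brauer classes cannot detect the alteration. For Coxeter numbers $6$ and~$8$, we need finer information on these classes, which is obtained in~\S\ref{s:algebraic}. The local construction and the proof of Theorem~\ref{t:intro} occupy~\S\ref{s:main}.

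The last section is devoted to rank~$2$. Besides the counterexample in type $B_2$, it contains a complete solution of the lifting problem in type~$G_2$: for $p\geq 5$, a pair of $\FF_p$-valued characters of a number field lifts to the Sylow $p$-subgroup of $G_2(\FF_p)$, a group of order $p^6$ and class~$5$, if and only if their cup product is zero.

\section{Root systems, unipotent groups and splitting varieties}\label{s:splitting}

We fix $\Phi$, $F$, $U$, $A$ and $Z$ as in the introduction and assume~\eqref{e:p} throughout. We write $\Phi^+$ for the set of positive roots, $\theta$ for the highest root and $h$ for the Coxeter number, so that $\theta$ has height $h-1$. Simple roots are numbered as in~\cite{Bou68}. If all roots have the same length, we call them long. Homomorphisms from Galois groups are always continuous, and $\widehat M$ denotes the Cartier dual of a finite Galois module~$M$.

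The group $U$ is generated by the root subgroups $U_\gamma=\{x_\gamma(t)\mid t\in F\}$, for $\gamma\in\Phi^+$. With the convention $[g,g']=gg'g^{-1}g'^{-1}$, Chevalley's formula \cite[Chapter~3]{Ste16} reads
\begin{equation}\label{e:chevalley}
[x_\alpha(s),x_\beta(t)]=\prod_{i,j\geq 1}x_{i\alpha+j\beta}(c_{i,j}s^it^j).
\end{equation}
The product runs over the roots of the form $i\alpha+j\beta$ and is empty unless $\alpha+\beta$ is a root. In the latter case, the integer $N_{\alpha,\beta}=c_{1,1}$ is non-zero in $F$ by~\eqref{e:p}. For $J\subseteq\Phi^+$, let $U_J$ be the subgroup generated by the $U_\gamma$ with $\gamma\in J$. For an integer $m\geq 1$, let $U_m$ be the subgroup generated by the root subgroups of height at least~$m$. Then $[U_i,U_j]\subseteq U_{i+j}$ and $A=U/U_2$. We set
\[ D=[U_2,U_2],\qquad B=U_2/D. \]
The group $B$ is an elementary abelian $p$-group on which $A$ acts by conjugation.

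\begin{define}
A \emph{decomposition} of a positive root $\gamma$ is an expression $\gamma=\alpha+\beta$ in which $\alpha$ and $\beta$ are positive roots, neither of which is simple. We say that $\gamma$ is \emph{decomposable} if it has a decomposition.
\end{define}

\begin{lem}\label{l:decomposable}
Every root of height at least $5$ is decomposable, as is every root of height $4$ in type~$A$. The group $D$ contains $U_\gamma$ for every decomposable root~$\gamma$. In particular, $U_5\subseteq D$.
\end{lem}

\begin{proof}
The assertion in type $A$ is clear. Let $\gamma$ be a root of height~$5$. If its support has five nodes, we can remove an edge from the support so as to leave connected pieces with two and three nodes. The sums of the simple roots in these two pieces decompose~$\gamma$. Otherwise, the support of $\gamma$ and its coefficients appear in the following list, together with a decomposition:
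\begin{gather*}
G_2\colon\ 32=11+21,\qquad B_3\colon\ 122=111+011,\qquad C_3\colon\ 221=110+111,\\
B_4\colon\ 1112=1100+0012,\qquad C_4\colon\ 1121=1100+0021,\\
D_4\colon\ 1211=1100+0111,\qquad F_4\colon\ 1121=1110+0011.
\end{gather*}
By induction, a root of height greater than $5$ can be written as $\nu+(\alpha+\beta)$, where $\nu$ is simple and $\alpha+\beta$ is a decomposition of a root. The Jacobi identity in the complex Lie algebra of type $\Phi$ shows that $\nu+\alpha$ or $\nu+\beta$ is a root, which gives a decomposition.

If $\gamma=\alpha+\beta$ is a decomposition of a root of height $m$, then $[x_\alpha(s),x_\beta(1)]$ lies in $D$ and is congruent to $x_\gamma(N_{\alpha,\beta}s)$ modulo $U_{m+1}$. The assertions about $D$ follow by descending induction on $m\geq 4$.
\end{proof}

We next describe the Heisenberg subgroup of $U$. Let $\Phi_i$ be the set of $\gamma\in\Phi^+$ such that $\langle\gamma,\theta^\vee\rangle=i$. Then $\Phi^+=\Phi_0\cup\Phi_1\cup\{\theta\}$ by \cite[Ch.~VI, \S1.8]{Bou68}. We have
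\[ U=H\rtimes L,\qquad\text{where } H=U_{\Phi_1\cup\{\theta\}}\text{ and } L=U_{\Phi_0}. \]
The involution $\gamma\mapsto\theta-\gamma$ of $\Phi_1$ has no fixed point. Choose a subset $I\subset\Phi_1$ that contains exactly one root from each orbit and consists of roots of height at least $(h-1)/2$. It contains all roots of $\Phi_1$ of height greater than $(h-1)/2$. Put $P_0=U_I$ and $P=U_{I\cup\{\theta\}}$.

\begin{lem}\label{l:heisenberg}\
\begin{enumerate}
\item The group $P=P_0\times Z$ is an $F$-vector space. It is normal in $U$, which acts on it linearly, and $L$ normalizes $P_0$.
\item The commutator induces a perfect $F$-bilinear pairing $H/P\times P/Z\to Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum of two roots of $\Phi_1$ is a root only if it equals $\theta$, and $N_{\gamma,\theta-\gamma}\neq 0$ in~$F$. This proves~(2) and shows that $P$ is abelian. Let $\alpha\in\Phi^+$ and $\beta\in I$. If $i\geq 1$ and $j\geq 2$, then $i\alpha+j\beta$ has height at least $h$ and is not a root. Thus only terms with $j=1$ occur in~\eqref{e:chevalley}. The corresponding roots lie in $I\cup\{\theta\}$, and they lie in $I$ if $\alpha\in\Phi_0$. This proves~(1).
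\end{proof}

\begin{notate}\label{n:alpha0}
If $\Phi$ is not of type $A$, then $h$ is even, so $I$ is the set of roots of $\Phi_1$ of height at least $h/2$. Moreover, $\Phi_1$ then contains a unique simple root, which we call~$\alpha_0$. In this case we put $Y=U_{\theta-\alpha_0}\times Z\subseteq P$. This is a normal subgroup of~$U$. An element of $U$ whose coordinate at $\alpha_0$ is $s$ conjugates $x_{\theta-\alpha_0}(t)$ to $x_{\theta-\alpha_0}(t)\,x_\theta(N_{\alpha_0,\theta-\alpha_0}st)$. For a homomorphism $\chi$ with values in $A$, we write $\chi_0$ for its coordinate at~$\alpha_0$.
\end{notate}

Now let $k$ be a number field and $\chi\colon\Gamma_k\to A$ a homomorphism. Choose an embedding $U\subset\SL_N(k)$. If $\varphi$ is a homomorphism from $\Gamma_k$ to a quotient of $U$, we denote by $T_\varphi$ the associated torsor over $k$ and set $V_\varphi=(\SL_N\times T_\varphi)/U$. The variety $V=V_\chi$ is a homogeneous space of $\SL_N$ with geometric stabilizer $U_2$, and the outer Galois action on $U_2$ is given by $\chi$ and by conjugation in~$U$. For any field $K\supseteq k$, a point of $V(K)$ determines a lift $\Gamma_K\to U$ of $\chi|_{\Gamma_K}$, up to conjugation by $U_2$, and every lift arises in this way. For these facts, see \cite[\S9]{PS22} and \cite[\S2]{HW23}.

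\begin{thm}[{\cite[Th\'eor\`eme B]{HW20}}]\label{t:hw}
Let $X$ be a homogeneous space of $\SL_N$ over a number field $k$, with finite geometric stabilizer. Assume that the stabilizer has a filtration with cyclic quotients by normal subgroups that are stable under the outer Galois action. If some element of $\prod_vX(k_v)$ is orthogonal to $\Br_\nr(X)$ for the Brauer--Manin pairing, then $X(k)\neq\varnothing$.
\end{thm}

This applies to $V$, because a normal subgroup of the $p$-group $U$ has a filtration with cyclic quotients by normal subgroups of~$U$. (Demeio~\cite{Dem26} has extended the theorem to solvable stabilizers, but we shall not need this.)

Suppose that we are given a lift $\rho\colon\Gamma_k\to U/D$ of $\chi$, and view $B$ as a Galois module via~$\chi$. If $v$ is a place of $k$, we call \emph{local lift} at $v$ a homomorphism $\rho'\colon\Gamma_{k_v}\to U$ that lifts $\chi|_{\Gamma_{k_v}}$. For such a $\rho'$, the map $\sigma\mapsto\rho'(\sigma)\rho(\sigma)^{-1}$ is a cocycle with values in $B$. We denote its class by $\delta(\rho')\in H^1(k_v,B)$.

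\begin{define}
Let $\sD_v\subseteq H^1(k_v,B)$ be the set of classes $\delta(\rho')$ of local lifts at $v$. Let $\sB$ be the group of those $\xi\in H^1(k,\widehat B)$ whose localization $\xi_v$ is orthogonal to $\sD_v$, for the cup product, for all but finitely many~$v$.
\end{define}

Groups of this kind were used by Harari~\cite{Har07} to describe algebraic unramified Brauer groups. The next proposition relies on Proposition~\ref{p:bogomolov} below, whose proof is purely group-theoretic.

\begin{prop}\label{p:criterion}
Suppose that there is a local lift $\rho_v$ at every place $v$ such that $\xi_v\cup\delta(\rho_v)=0$ for all $\xi\in\sB$. Then $\chi$ lifts to a homomorphism $\Gamma_k\to U$.
\end{prop}

\begin{proof}
Let $\overline V=V\otimes_k\overline k$. The map $V_\rho\to V$ is a torsor under $B$. With a suitable sign convention, its fibre at a point of $V(k_v)$ has class $\delta(\rho')$, where $\rho'$ is the local lift determined by this point. Over $\overline k$, it becomes $\SL_N/D\to\SL_N/U_2$, so its type $\widehat B\to\Pic(\overline V)$ is an isomorphism. Invertible functions on $\overline V$ are constant. By \cite[Theorem~4.1.1]{Sko01}, every class in $\Br(V)$ that vanishes in $\Br(\overline V)$ is therefore the sum of a class from $\Br(k)$ and of a class $\xi\cup[V_\rho]$ with $\xi\in H^1(k,\widehat B)$.

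By Proposition~\ref{p:bogomolov}, this applies to every class in $\Br_\nr(V)$. An unramified class vanishes identically on $V(k_v)$ for almost all $v$, so the corresponding $\xi$ belongs to~$\sB$. It follows that a family of local points of $V$ giving rise to the $\rho_v$ is orthogonal to $\Br_\nr(V)$. We conclude by Theorem~\ref{t:hw}.
\end{proof}

\section{The transcendental Brauer group of the splitting varieties}\label{s:transcendental}

The Bogomolov multiplier of a finite group $G$ is the subgroup of $H^2(G,\QQ/\ZZ)$ formed by the classes that vanish on all abelian subgroups. Over an algebraically closed field of characteristic~$0$, it is isomorphic to $\Br_\nr(\SL_N/G)$; see \cite{Bog88} and \cite[\S7]{CTS07}.

\begin{prop}\label{p:bogomolov}
The Bogomolov multiplier of $U_2$ is trivial. Hence $\Br_\nr(\overline V)=0$.
\end{prop}

The proof takes up the whole of this section. Fix a central extension
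\[ 1\to\QQ/\ZZ\to E\to U_2\to 1 \]
that splits over every abelian subgroup. For $u,w\in U_2$, let $\langle u,w\rangle\in E$ be the commutator of lifts of $u$ and~$w$. It is trivial whenever $u$ and $w$ commute. For $m\geq 4$, let $E_m$ be the subgroup generated by the $\langle u,w\rangle$ with $u\in U_i$, $w\in U_j$, $i,j\geq 2$ and $i+j\geq m$. The $E_m$ are normal in $E$, they are trivial for large $m$, and $E_4=[E,E]$. Since $E_m$ maps into $U_m$, we have $[E,E_m]\subseteq E_{m+2}$. Thus $E_m/E_{m+1}$ is central in $E/E_{m+1}$. We write it additively.

For a decomposition $\gamma=\alpha+\beta$ of a root of height $m$, let $\{s,t\}_{\alpha,\beta}$ be the class of $\langle x_\alpha(s),x_\beta(t)\rangle$ in $E_m/E_{m+1}$. The commutator of two products is a product of conjugates of the commutators of their factors. It follows that these symbols are additive in $s$ and in $t$, and that they generate $E_m/E_{m+1}$. The same expansion gives the following source of relations.

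\begin{lem}\label{l:relation}
Let $u=\prod_\lambda x_\lambda(s_\lambda)$ and $w=\prod_\mu x_\mu(t_\mu)$ be commuting elements, where $\lambda$ and $\mu$ run over two lists of non-simple positive roots. Assume that every sum $\lambda+\mu$ that is a root has height at least $m$. Then
\[ \sum\{s_\lambda,t_\mu\}_{\lambda,\mu}=0, \]
where the sum runs over the pairs $(\lambda,\mu)$ such that $\lambda+\mu$ is a root of height~$m$. \qed
\end{lem}

Call a decomposition $\gamma=\alpha+\beta$ \emph{pure} if neither $\gamma+\alpha$ nor $\gamma+\beta$ is a root, and \emph{mixed} otherwise. If $\gamma$ is long, then $\langle\alpha,\gamma^\vee\rangle=\langle\beta,\gamma^\vee\rangle=1$, since both numbers are at most $1$ and their sum is~$2$. The decomposition is then pure.

Suppose that $\gamma$ is short. Then $\Phi$ has two root lengths, and $\Phi\neq G_2$ because the only decomposable root of $G_2$ is~$\theta$. We normalize the scalar product so that the squared lengths of roots are $2$ and~$4$. The product of a long root with any root is then even, and the product of two distinct short positive roots is $0$ or~$\pm1$. In particular, $\alpha$ and $\beta$ are not both long. If both are short, then $(\alpha,\gamma)=(\beta,\gamma)=1$ and the decomposition is pure. If $\alpha$ is long and $\beta$ is short, then $(\beta,\gamma)=0$, the roots of the form $i\alpha+j\beta$ with $i,j\geq 1$ are $\gamma$ and $\gamma+\beta$, and the decomposition is mixed. We always write the long root first in a mixed decomposition.

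\begin{lem}\label{l:product}
For every decomposition $\gamma=\alpha+\beta$ of a root of height $m$, we have $\{s,t\}_{\alpha,\beta}=\{st,1\}_{\alpha,\beta}$. These symbols form a subgroup $S_{\alpha,\beta}$ of $E_m/E_{m+1}$ of order~$|F|$.
\end{lem}

\begin{proof}
Let $u=x_\alpha(s)x_\beta(1)$ and $w=x_\alpha(st)x_\beta(t)x_\gamma(r)$. If the decomposition is pure, then $u$ and $w$ commute. If it is mixed, they commute modulo $U_{\gamma+\beta}$, and they commute for a suitable $r$ because $N_{\beta,\gamma}\neq 0$. Lemma~\ref{l:relation} gives the identity. So $S_{\alpha,\beta}$ is a quotient of~$F$. It has order $|F|$ because the map $E_m/E_{m+1}\to U_m/U_{m+1}$ sends $\{s,1\}_{\alpha,\beta}$ to the class of $x_\gamma(N_{\alpha,\beta}s)$.
\end{proof}

\begin{lem}\label{l:independent}
The group $S_{\alpha,\beta}$ depends only on $\gamma$.
\end{lem}

\begin{proof}
Clearly $S_{\alpha,\beta}=S_{\beta,\alpha}$. Let $\gamma=\alpha+\beta=\alpha'+\beta'$ be two decompositions that involve four distinct roots. By Lemma~\ref{l:product}, it suffices to show that one of $S_{\alpha,\beta}$ and $S_{\alpha',\beta'}$ contains the other.

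Suppose first that both decompositions are pure. We claim that, after exchanging $\alpha'$ and $\beta'$ if necessary, neither $\alpha+\alpha'$ nor $\beta+\beta'$ is a root. If $\gamma$ is long, this holds because $\gamma$ is the only root $\lambda$ with $\langle\lambda,\gamma^\vee\rangle=2$. If $\gamma$ is short, then $(\alpha,\alpha')+(\alpha,\beta')=1$, so we may assume that $(\alpha,\alpha')=1$. Then $(\beta,\beta')=1$ as well, and both sums have squared length~$6$. This proves the claim. Now $u=x_\alpha(1)x_{\beta'}(1)$ and $w=x_\beta(s)x_{\alpha'}(t)$ have commutator $x_\gamma(N_{\alpha,\beta}s+N_{\beta',\alpha'}t)$. For any $s$, we can choose $t$ to make it trivial, and Lemma~\ref{l:relation} gives $\{1,s\}_{\alpha,\beta}\in S_{\alpha',\beta'}$.

Suppose next that both decompositions are mixed. As $(\alpha,\alpha')=2+(\beta,\beta')$ is even, we have $(\beta,\beta')=0$ and $(\alpha,\alpha')=2$. Hence $\nu=\alpha'-\alpha=\beta-\beta'$ is a long root, and by symmetry we may assume that it is positive. The vectors $\alpha+\beta'$ and $\alpha'+\beta$ have squared length $6$ and are not roots. So $x_\alpha(s)$ and $x_{\beta'}(1)$ commute. Their conjugates by $x_\nu(1)$ are commuting elements of the form
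\[ u=x_{\alpha'}(N_{\nu,\alpha}s)\,x_\alpha(s),\qquad w=x_\beta(N_{\nu,\beta'})\,x_{\beta+\beta'}(r)\,x_{\beta'}(1). \]
Lemma~\ref{l:relation} gives $\{s,N_{\nu,\beta'}\}_{\alpha,\beta}\in S_{\alpha',\beta'}$ for every~$s$.

Suppose finally that $\alpha+\beta$ is mixed and $\alpha'+\beta'$ is pure. As $(\alpha,\alpha')=1-(\beta,\alpha')$ is even and $(\beta,\alpha')+(\beta,\beta')=0$, we may assume that $(\beta,\alpha')=-1$. All scalar products among $\gamma$, $\beta$ and $\alpha'$ are now known. In a suitable orthonormal basis of their span, we have
\[ \gamma=e_1+e_2,\quad\alpha=2e_2,\quad\beta=e_1-e_2,\quad\alpha'=e_2-e_3,\quad\beta'=e_1+e_3. \]
Let $J=\{\alpha,\beta',\gamma,\gamma+\beta\}$. Computing lengths, we find that no sum of two elements of $J$ is a root. Likewise, the only roots $i\lambda+j\mu$ with $\lambda\in\{\beta,\alpha'\}$, $\mu\in J$ and $i,j\geq 1$ are
\[ \beta+\alpha=\alpha'+\beta'=\gamma\qquad\text{and}\qquad 2\beta+\alpha=\beta+\gamma. \]
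Hence $U_J$ is an $F$-vector space of dimension $4$ on which $u=x_\beta(1)x_{\alpha'}(1)$ acts linearly by conjugation. The image of $u-1$ lies in the plane $U_\gamma U_{\gamma+\beta}$, so its kernel has dimension at least~$2$. This kernel is not the plane $U_\gamma U_{\gamma+\beta}$, since $N_{\beta,\gamma}\neq 0$. It therefore contains a vector $w$ whose coordinates $(s,t)$ at $(\alpha,\beta')$ are not both zero. Applying Lemma~\ref{l:relation} to $u$ and to the scalar multiples of $w$, we get $\{1,cs\}_{\beta,\alpha}+\{1,ct\}_{\alpha',\beta'}=0$ for all $c\in F$. This gives one of the two inclusions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bogomolov}]
Let $d$ be the number of decomposable roots. By Lemmas~\ref{l:product} and~\ref{l:independent}, the group $[E,E]$ has order at most $|F|^d$. It surjects onto $D$, which has order at least $|F|^d$ by Lemma~\ref{l:decomposable}. Hence $[E,E]$ meets $\QQ/\ZZ$ trivially. As $\QQ/\ZZ$ is divisible, its inclusion in the abelianization of $E$ has a retraction, and the extension splits.
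\end{proof}

\section{The algebraic Brauer group of the splitting varieties}\label{s:algebraic}

In this section, we assume that $\Phi$ is not of type $A$, that $h\geq 6$, and that $F=\FF_p$ if $h=6$. The root systems concerned with $h=6$ are $G_2$, $B_3$, $C_3$ and $D_4$, and those with $h=8$ are $B_4$, $C_4$ and~$D_5$.

Let $k$ be a number field and let $\rho\colon\Gamma_k\to U/Z$ be a lift of $\chi\colon\Gamma_k\to A$. We have $Z\subseteq D$ by Lemma~\ref{l:decomposable}, so $\rho$ induces a lift to $U/D$, which we use to define $\delta$, $\sD_v$ and~$\sB$. Conjugation via $\rho$ makes $Y/Z\to P/Z\to B$ into maps of Galois modules. Let $k_0$ be the fixed field of the kernel of $\chi_0$. Our aim is to prove the following two statements.

\begin{prop}\label{p:split}
Every $\xi\in\sB$ has trivial image in $H^1(k_0,\widehat{P/Z})$.
\end{prop}

\begin{prop}\label{p:nonsplit}
If $\Phi=G_2$, assume that $\chi$ is surjective. Then every $\xi\in\sB$ has trivial image in $H^1(k,\widehat{Y/Z})$.
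\end{prop}

Let $\rho_L\colon\Gamma_k\to L$ be the composition of $\rho$ with the projection $U/Z\to U/H=L$. If a place $v$ splits completely in $k_0$, then the restriction of $\rho_L$ is a local lift at~$v$.

\begin{lem}\label{l:differences}
Let $v$ be a place that splits completely in $k_0$, and let $\sS_v\subseteq H^1(k_v,B)$ be the subgroup generated by the differences of elements of~$\sD_v$.
\begin{enumerate}
\item Let $M\subseteq U_2$ be an abelian subgroup normalized by $L$, viewed as a Galois module via~$\rho_L$. Then $\sS_v$ contains the image of $H^1(k_v,M)$.
\item The group $\sS_v$ is stable under the action of $A$ on $H^1(k_v,B)$.
\end{enumerate}
\end{lem}

\begin{proof}
For two local lifts $\rho'$ and $\rho''$, the difference $\delta(\rho')-\delta(\rho'')$ is the class of the cocycle $\sigma\mapsto\rho'(\sigma)\rho''(\sigma)^{-1}$. If $c$ is a cocycle with values in $M$, then $\sigma\mapsto c(\sigma)\rho_L(\sigma)$ is a local lift. This proves~(1). Since $A$ is abelian, its action on $B$ commutes with the Galois action, and the conjugate of a local lift by any $g\in U$ is a local lift. Conjugating both $\rho'$ and $\rho''$ by $g$ proves~(2).
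\end{proof}

The argument for the next lemma appears in the treatment of triple Massey products in \cite[\S4]{HW23}.

\begin{lem}\label{l:sha}
Let $K$ be a number field and $0\to M'\to M\to\FF_p\to 0$ an exact sequence of finite $\FF_p[\Gamma_K]$-modules, with trivial action on $M'$ and on~$\FF_p$. A class in $H^1(K,M)$ that vanishes at a set of places of density $1$ is zero.
\end{lem}

\begin{proof}
By Chebotarev's theorem, its image in $H^1(K,\FF_p)$ vanishes, so it comes from a homomorphism $f\colon\Gamma_K\to M'$. Let $f_0\colon\Gamma_K\to M'$ be the boundary of $1\in\FF_p$. On the decomposition group of a place where the class vanishes, $f$ is a multiple of~$f_0$. By Chebotarev's theorem again, $f(\sigma)\in\FF_p f_0(\sigma)$ for all $\sigma$. Hence $f$ is the composition of $f_0$ with an endomorphism of the image of $f_0$ that preserves every line. Such an endomorphism is a scalar, so the class is zero.
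\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:split}]
If $h\geq 10$, then $P\subseteq U_5\subseteq D$ and the map $P/Z\to B$ is zero. In the other cases, let $K=k_0(\mu_p)$. As $[K:k_0]$ is prime to $p$, it is enough to prove the vanishing over~$K$. The places of $K$ lying above a place $v$ of $k$ that splits completely in $K$ and for which $\xi_v$ is orthogonal to $\sS_v$ form a set of density~$1$.

Suppose that $h=6$. Apply Lemma~\ref{l:differences}(1) to $M=P_0$, which is isomorphic to $P/Z$ as a Galois module since $H$ acts trivially on $P/Z$. By local duality, the image of $\xi$ in $H^1(K,\widehat{P/Z})$ vanishes at a set of places of density~$1$. Over $K$, Lemma~\ref{l:heisenberg}(2) identifies $\widehat{P/Z}$ with $H/P$. The roots that occur in $H/P$ are $\alpha_0$ and the roots of $\Phi_1$ of height~$2$, so $H/P$ has the form required in Lemma~\ref{l:sha}. The result follows.

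Suppose that $h=8$, and let $C$ be the image of $P$ in $B$. By Lemma~\ref{l:decomposable}, it is generated by the images of the $U_\gamma$, where $\gamma\in\Phi_1$ has height $4$ and is not decomposable. The Galois action on $C$ is trivial, since $[U,P]\subseteq U_5\subseteq D$. The roots of $\Phi_1$ of height $4$ are as follows:
\begin{align*}
C_4\ (\alpha_0=1000)&\colon\quad 1111;\\
B_4\ (\alpha_0=0100)&\colon\quad 1111,\ 0112;\\
D_5\ (\alpha_0=01000)&\colon\quad 11110,\ 11101,\ 01111.
\end{align*}
Those that begin with $11$ are decomposable, as one sees by splitting off the first two simple roots. So $C=0$ in type $C_4$. In types $B_4$ and $D_5$, the group $C$ is the image of $U_{\alpha_0+\eta}$, where $\eta=0012$ and $\eta=00111$ respectively. In both cases $\eta$ is the highest root of a component of the root system orthogonal to~$\theta$. Thus $U_\eta$ is a subgroup of $U_2$ that is central in~$L$.

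Let $g=x_{\alpha_0}(1)$. The endomorphism $g-1$ of $B$ induces a surjection $U_\eta\to C$ of $\FF_p$-vector spaces. By the two parts of Lemma~\ref{l:differences}, the group $\sS_v$ therefore contains the image of $H^1(k_v,C)$ for every $v$ that splits completely in~$k_0$. By local duality, the image of $\xi$ in $H^1(K,\widehat C)=\Hom(\Gamma_K,\widehat C)$ vanishes at a set of places of density~$1$, so it is zero. As $P/Z\to B$ factors through $C$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nonsplit}]
If $h\geq 8$, the root $\theta-\alpha_0$ has height at least $6$. In type $C_3$, it equals $121=110+011$. In these cases $Y\subseteq D$ and there is nothing to prove.

There remain the types $G_2$, $B_3$ and $D_4$, with $F=\FF_p$. Here $\Phi_0$ consists of simple roots, so $U_2\subset H$. It follows that $D=Z$ and that the centre of $U_2$ is~$Y$. Let $\lambda\in H^1(k,\widehat{Y/Z})=H^1(k,\mu_p)$ be the image of $\xi$, and suppose that $\lambda\neq 0$. By Proposition~\ref{p:split}, the class $\lambda$ comes from $H^1(\Gal(k_0/k),\mu_p(k_0))$. Hence $\mu_p\subset k$, and $\lambda$ is a character with the same kernel as~$\chi_0$. In particular, $\chi_0\neq 0$.

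We claim that the image of $\chi$ contains an element $a$ with non-zero coordinate at $\alpha_0$ such that the space $B^a$ of invariants has dimension at least~$2$. In types $B_3$ and $D_4$, any $a$ with non-zero coordinate at $\alpha_0$ will do, since the coinvariants of $a$ on $B$ surject onto $U_2/U_3$, which has dimension $2$ or~$3$. In type $G_2$, we take for $a$ the class of $x_{\alpha_0}(1)$, which acts trivially on the $3$-dimensional space $B\subset H/Z$. This proves the claim. We can therefore choose $u\in U_2\setminus Y$ whose image in $B$ is fixed by~$a$. Put $y=x_{\theta-\alpha_0}(1)$, $u_0=u$ and $u_1=uy$.

By Chebotarev's theorem, there is a finite place $v\nmid p$ at which $\chi$ and $\xi$ are unramified, such that $\xi_v$ is orthogonal to $\sD_v$ and $\chi$ maps the Frobenius to~$a$. Let $q\equiv 1\bmod p$ be the order of the residue field. The tame quotient of $\Gamma_{k_v}$ is generated by a lift $\phi$ of the Frobenius and a generator $\tau$ of tame inertia, subject to $\phi\tau\phi^{-1}=\tau^q$. For $i\in\{0,1\}$, any lift of $a$ to $U$ conjugates $u_i$ into the coset $u_iZ$, which also contains~$u_i^q$. This coset is a single conjugacy class of $U_2$, because $u_i$ is not central in~$U_2$. So $a$ has a lift $s_i\in U$ with $s_iu_is_i^{-1}=u_i^q$. We obtain a local lift $\rho_i$ by setting $\rho_i(\phi)=s_i$ and $\rho_i(\tau)=u_i$.

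Let $\psi\colon\Gamma_{k_v}\to Y/Z$ be the tame character given by $\phi\mapsto 1$ and $\tau\mapsto y$. The class $\delta(\rho_1)-\delta(\rho_0)$ differs from the image of $\psi$ by an unramified class, and unramified classes are orthogonal to~$\xi_v$. Hence $\lambda_v\cup\psi=0$. This is impossible, since $\lambda_v$ is unramified and non-zero while $\psi$ is ramified.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

We can now prove the result announced in the introduction.

\begin{thm}\label{t:main}
Let $k$ be a number field, $\Phi\neq A_2$ a reduced irreducible root system of rank at least $2$, and $F$ a finite field whose characteristic $p$ satisfies~\eqref{e:p}. Assume that $F=\FF_p$ or that $h\geq 8$. Then every homomorphism $\chi\colon\Gamma_k\to A$ that lifts to $U/Z$ lifts to~$U$.
\end{thm}

The local lifts are supplied by the following proposition. Its first assertion is proved in \cite[\S5]{HW23} in type $A$ with $F=\FF_p$. We use the same dichotomy coming from local duality, and replace the matrix computation by Lemma~\ref{l:heisenberg}.

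\begin{prop}\label{p:local}
Let $K$ be a completion of a number field and let $\rho\colon\Gamma_K\to U/Z$ be a lift of $\chi\colon\Gamma_K\to A$. There is a homomorphism $\rho'\colon\Gamma_K\to U$ that agrees with $\rho$ modulo~$P$. If $\Phi$ is not of type $A$ and $\chi_0\neq 0$, there is one that agrees with $\rho$ modulo~$Y$.
\end{prop}

\begin{proof}
Let $Q$ be $P$ or $Y$, viewed as a Galois module via $\rho$, and let $b\in H^2(K,Z)$ be the obstruction to lifting $\rho$ to~$U$. The obstruction to lifting $\rho\bmod Q$ is the image of $b$ in $H^2(K,Q)$. We are therefore done if the map $H^2(K,Z)\to H^2(K,Q)$ is zero.

Suppose that it is not. By local duality \cite[Chapter~VII, \S2]{NSW08}, with Tate cohomology if $K$ is real, we have $\mu_p\subset K$ and there is a $\Gamma_K$-invariant homomorphism $Q\to\FF_p$ that is non-zero on~$Z$. It is the composition of the trace $F\to\FF_p$ with a unique $F$-linear form on $Q$, which is again invariant. Rescaling this form, we obtain a $\Gamma_K$-invariant $F$-linear retraction $r\colon Q\to Z$. If $Q=Y$ and $\chi_0\neq 0$, no such retraction exists (see Notation~\ref{n:alpha0}). This proves the second assertion.

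Let $Q=P$. The $F$-linear retractions $P\to Z$ form a torsor under $\Hom_F(P/Z,Z)$, and $H/P$ acts simply transitively on them by Lemma~\ref{l:heisenberg}(2). So $r$ is conjugate to the retraction $r_0$ with kernel~$P_0$. By Lemma~\ref{l:heisenberg}(1), the group $L$ fixes $r_0$. The stabilizer of $r_0$ in $U=H\rtimes L$ is therefore
\[ P\rtimes L=Z\times(P_0\rtimes L). \]
Thus $Z$ is a direct factor of the stabilizer of $r$ as well. This stabilizer contains the inverse image of $\rho(\Gamma_K)$, so $\rho$ itself lifts to~$U$.
\end{proof}

Two cases in rank $2$ are outside the scope of \S\ref{s:algebraic}. To deal with them, recall that if $\psi\in H^1(k,\FF_p)$ is non-zero and $k'/k$ is the extension it defines, the sequence
\begin{equation}\label{e:cyclic}
H^1(k',\FF_p)\xrightarrow{\ \mathrm{cor}\ }H^1(k,\FF_p)\xrightarrow{\ \psi\cup\ }H^2(k,\FF_p)\xrightarrow{\ \mathrm{res}\ }H^2(k',\FF_p)
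\end{equation}
is exact. When $\mu_p\subset k$, this is the theory of cyclic algebras. The general case follows by restriction and corestriction along $k(\mu_p)/k$.

\begin{lem}\label{l:norm}
Let $M$ be a finite $\FF_p[\ZZ/p]$-module and $M\to\FF_p$ a surjection onto the trivial module. If $\psi,\psi'\in H^1(k,\FF_p)$ satisfy $\psi\cup\psi'=0$, then $(\psi',\psi)\colon\Gamma_k\to\FF_p\times\ZZ/p$ lifts to $M\rtimes\ZZ/p$.
\end{lem}

\begin{proof}
This is clear if $\psi=0$. Otherwise, let $\Gamma_k$ act via~$\psi$. By~\eqref{e:cyclic} and Shapiro's lemma, $\psi'$ comes from $H^1(k,\FF_p[\ZZ/p])$ through the augmentation. The augmentation factors through $M$, so $\psi'$ lifts to a cocycle with values in~$M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\rho\colon\Gamma_k\to U/Z$ be a lift of $\chi$.

Suppose that $\Phi$ is of type $A$. If $F=\FF_p$, the statement is the main theorem of~\cite{HW23}. If $h\geq 8$, the roots of $I$ have height at least $4$, so $P\subseteq D$ by Lemma~\ref{l:decomposable}. Proposition~\ref{p:local} then provides local lifts $\rho_v$ with $\delta(\rho_v)=0$, and Proposition~\ref{p:criterion} applies.

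Suppose that $\Phi=B_2$, so that $F=\FF_p$. The group $U/Z$ is the Heisenberg group of order $p^3$, so the two coordinates of $\chi$ have trivial cup product. If $\alpha$ and $\beta$ are the short and the long simple root, then $U$ is the semidirect product of the elementary abelian group $U_{\{\beta,\beta+\alpha,\beta+2\alpha\}}$ by~$U_\alpha$. We conclude by Lemma~\ref{l:norm}.

Suppose that $\Phi=G_2$ and that $\chi$ is not surjective. Here $F=\FF_p$ and $p\geq 5$. If $\chi_0=0$, then $\rho_L$ lifts $\chi$. Otherwise $\chi$ factors through the group $\Gal(k_0/k)$, which has order~$p$. The group $U/Z$ is the semidirect product of $H/Z\simeq\FF_p^4$ by $L\simeq\ZZ/p$. It has exponent $p$, because $1+g+\dots+g^{p-1}=(g-1)^{p-1}$ kills $H/Z$ for every $g\in L$. We may therefore replace $\rho$ with a lift that factors through $\Gal(k_0/k)$. The obstruction $b\in H^2(k,Z)$ to lifting $\rho$ then vanishes over $k_0$, so $b\in\chi_0\cup H^1(k,\FF_p)$ by~\eqref{e:cyclic}. The boundary map $H^1(k,Y/Z)\to H^2(k,Z)$ is the cup product with a non-zero multiple of~$\chi_0$. Hence $b$ vanishes in $H^2(k,Y)$, and $\rho\bmod Y$ lifts to~$U$.

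In all remaining cases, Propositions~\ref{p:split} and~\ref{p:nonsplit} apply. For each place $v$, use Proposition~\ref{p:local} to choose a local lift $\rho_v$ that agrees with $\rho$ modulo $P$, and modulo $Y$ if $v$ does not split completely in~$k_0$. Let $\xi\in\sB$. If $v$ splits completely in $k_0$, then $\delta(\rho_v)$ comes from $H^1(k_v,P/Z)$ and $k_0$ embeds in $k_v$, so $\xi_v\cup\delta(\rho_v)=0$ by Proposition~\ref{p:split}. Otherwise $\delta(\rho_v)$ comes from $H^1(k_v,Y/Z)$, and $\xi_v\cup\delta(\rho_v)=0$ by Proposition~\ref{p:nonsplit}. Proposition~\ref{p:criterion} now shows that $\chi$ lifts to~$U$.
\end{proof}

\section{Complements in rank two}\label{s:ranktwo}

In type $G_2$, the hypothesis of Theorem~\ref{t:main} can be made explicit.

\begin{cor}\label{c:g2}
Let $k$ be a number field, $\Phi=G_2$ and $F=\FF_p$ with $p\geq 5$. A homomorphism $\chi=(\chi_1,\chi_2)\colon\Gamma_k\to\FF_p^2$ lifts to $U$ if and only if $\chi_1\cup\chi_2=0$.
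\end{cor}

\begin{proof}
The condition is necessary, since $U/U_3$ is the Heisenberg group of order~$p^3$. If it holds, then Lemma~\ref{l:norm} gives a lift to $U/Z=(H/Z)\rtimes L$, and Theorem~\ref{t:main} applies.
\end{proof}

We end by showing that the size of the coefficient field matters when the Coxeter number is small. The use of Poitou--Tate duality below follows that in the example with coefficients in $\ZZ/8$ of \cite[\S7]{HW23}.

\begin{thm}\label{t:counter}
Let $p$ be odd, let $F\neq\FF_p$ be a finite field of characteristic $p$, and let $k$ be a number field containing $\mu_p$. Then Massey vanishing fails for $(B_2,F)$ over~$k$.
\end{thm}

\begin{proof}
Choose a prime $\ell_1\equiv 1\bmod p$, and then a prime $\ell_2$ that splits completely in $\QQ(\mu_{p\ell_1},\ell_1^{1/p})$, both unramified in~$k$. Each is a $p$-th power modulo the other. The compositum of $k$ with the subfields of degree $p$ of $\QQ(\mu_{\ell_1})$ and $\QQ(\mu_{\ell_2})$ therefore has Galois group $G\simeq(\ZZ/p)^2$ over $k$, and all of its decomposition groups are cyclic. Fix an injective homomorphism $a\colon G\to F$, and a homomorphism $a'\colon G\to F$ that is not of the form $ca$ with $c\in F$.

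Let $\alpha$ and $\beta$ be the short and the long simple root. We have $U=M\rtimes U_\alpha$, where $M=U_{\{\beta,\beta+\alpha,\beta+2\alpha\}}$ is an $F$-vector space with a linear action of $U_\alpha$, filtered by $Z\subset U_2\subset M$. Let $\Gamma_k$ act on $M$ via~$a$, and let $\partial\colon H^1(k,M/U_2)\to H^2(k,U_2)$ be the boundary map. For $b\in H^1(k,M/U_2)=H^1(k,F)$, the homomorphism $(a,b)\colon\Gamma_k\to A$ lifts to $U$ if and only if $\partial b=0$. It lifts to $U/Z$ if and only if $\partial b$ vanishes in $H^2(k,U_2/Z)$. As $\mu_p\subset k$, we have $\Sha^2(k,U_2/Z)=0$. It thus suffices to show that $\Sha^2(k,U_2)\to\Sha^2(k,M)$ is not injective. By Poitou--Tate duality \cite[Chapter~VIII, \S6]{NSW08}, this means that
\begin{equation}\label{e:notonto}
\Sha^1(k,M^*)\to\Sha^1(k,U_2^*)
\end{equation}
is not surjective, where the star denotes the $F$-linear dual. By Chebotarev's theorem, these two groups lie in $H^1(G,M^*)$ and $H^1(G,U_2^*)$ respectively.

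Let $t\in H^1(G,U_2^*)$ be the image of $a'\in H^1(G,F)=H^1(G,(U_2/Z)^*)$. The class of the extension $0\to(U_2/Z)^*\to U_2^*\to Z^*\to 0$ is a non-zero multiple of~$a$. On every cyclic subgroup of $G$, the homomorphism $a'$ is an $F$-multiple of $a$, so $t$ vanishes there. Hence $t\in\Sha^1(k,U_2^*)$. On the other hand, the boundary of $t$ for the sequence $0\to(M/U_2)^*\to M^*\to U_2^*\to 0$ is a non-zero multiple of $a\cup a'\in H^2(G,F)$. This class is not zero, because the cocycle $(g,g')\mapsto a(g)a'(g')$ on the abelian group $G$ is not symmetric. So $t$ is not in the image of~\eqref{e:notonto}.
\end{proof}

\end{document}
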